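\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathbb{F}}
\newcommand{\LM}{\operatorname{LM}}
\newcommand{\lex}{\mathrm{lex}}

\title{SAGBI basis detection is PSPACE-complete, even for cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
SAGBI basis detection (SBD) asks whether some term order makes a given finite set of polynomials a SAGBI basis of the algebra it generates. It is the subalgebra counterpart of Gr\"obner basis detection, and Borovik, Duff and Shehu (2024) gave an algorithm for it. We show that SBD is PSPACE-complete. Hardness holds for cubic forms with at most two terms and coefficients $\pm1$, and it persists when the order is fixed to be lexicographic. In contrast, for forms of bounded degree, Gr\"obner bases can be detected in NP and verified for a given order in polynomial time.
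\end{abstract}

\maketitle

\section{Introduction}
\noindent SAGBI bases do for subalgebras of a polynomial ring what Gr\"obner bases do for ideals. They give a division algorithm for membership, and they degenerate a parametrized variety to a toric one, from which its dimension, degree and Hilbert function can be read off \cite[Chapter 11]{Stu}. A finitely generated subalgebra need not have a finite SAGBI basis, so the completion procedure may run forever. It is therefore useful to know whether the generators at hand already form a SAGBI basis.

SAGBI bases are due to Robbiano and Sweedler \cite{RS} and to Kapur and Madlener \cite{KM}. The complexity of subalgebra problems was taken up by Kayser \cite{Kay}. Building on Mayr's results for ideals \cite{May}, she showed that subalgebra membership is EXPSPACE-complete in general and PSPACE-complete for homogeneous input. She also showed that it remains NP-hard when the generators are promised to form a SAGBI basis.

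Detection problems begin with Gritzmann and Sturmfels \cite{GS}, who treated Gr\"obner bases. Sturmfels and Wiegelmann \cite{SW} proved that problem NP-hard, and Ananth and Dukkipati \cite{AD} proved that border basis detection is NP-complete. Borovik, Duff and Shehu \cite{BDS} posed SAGBI basis detection (SBD), gave an algorithm for it, and studied its cost for homogeneous input. To our knowledge, the complexity class of SBD has not been determined, even when the term order is given. We prove that both versions are PSPACE-complete, already for cubic forms. We also sharpen Kayser's NP-hardness result to PSPACE-completeness.

The bound on the degree separates subalgebras from ideals. For forms of degree at most $d$, all S-polynomials have degree at most $2d$. For fixed $d$, Buchberger's criterion is then a linear algebra problem of polynomial size, and Gr\"obner basis detection is in NP. Our result shows that SAGBI bases of cubics have no comparable certificate unless $\mathrm{NP}=\mathrm{PSPACE}$.

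The reduction borrows three devices. Machine configurations are written as monomials, as in \cite{May}. A module is placed in one graded piece of a subalgebra, as in \cite{Kay}. Whole layers of monomials are added to the input so that unwanted S-polynomials cause no harm, as in \cite{AD}. Two further ingredients are needed. The first is a machine whose transition binomials are already a basis, although its runs are exponentially long. The second is a set of cubics, built on a $3$-regular graph, whose leading monomials create one relation of large degree. This relation starts the machine.

Section~\ref{sagbi} recalls SAGBI bases. In \S~\ref{result} we prove the upper bound, reduce quantified Boolean formulas to SBD, and verify the reduction.

\section{SAGBI Bases}\label{sagbi}
\noindent Let $\K$ be a field and let $\prec$ be a term order on $\K[t_1,\ldots,t_r]$. The leading monomial of $f\neq0$ is written $\LM(f)$. Let $\F=\{f_1,\ldots,f_s\}$ be a set of nonconstant polynomials. For $\alpha\in\mathbb{Z}_{\geq0}^s$ put $\F^\alpha=f_1^{\alpha_1}\cdots f_s^{\alpha_s}$. These products span the algebra $\K[\F]$.

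\begin{mydef}
The set $\F$ is a \textbf{SAGBI basis} with respect to $\prec$ if, for every nonzero $h\in\K[\F]$, there is an $\alpha$ with $\LM(h)=\LM(\F^\alpha)$.
\end{mydef}

\noindent Several products may have the same leading monomial.

\begin{mydef}
A \textbf{system of representatives} is a set $R\subset\mathbb{Z}_{\geq0}^s$ that contains exactly one exponent vector for each monomial of the form $\LM(\F^\alpha)$.
\end{mydef}

\begin{lemma}\label{reps}
Let $R$ be a system of representatives. Then $\F$ is a SAGBI basis if and only if the products $\F^\rho$, $\rho\in R$, span $\K[\F]$.
\end{lemma}
\begin{proof}
These products have distinct leading monomials, so the leading monomial of a nonzero linear combination is one of theirs. This proves one direction. Conversely, let $\F$ be a SAGBI basis and let $0\neq h\in\K[\F]$. Subtracting a multiple of some $\F^\rho$ cancels the leading term of $h$. Since $\prec$ is a well-order, repeating this step leads to $0$.
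\end{proof}

\noindent For the upper bound we replace term orders by weights.

\begin{mydef}
A vector $w\in\mathbb{Z}_{>0}^r$ \textbf{separates} $\F$ if every $f_i$ has a unique monomial of largest $w$-degree. A term order \textbf{agrees} with $w$ if that monomial is $\LM(f_i)$ for every $i$.
\end{mydef}

\section{Result}\label{result}
\noindent The problem SBD is the following.

\begin{quote}
Given a finite set of polynomials $\F$, decide whether there is a term order with respect to which $\F$ is a SAGBI basis.
\end{quote}

\noindent In the \emph{verification} problem SBV, a term order is part of the input, given by an integer weight matrix, and the question concerns that order only. A polynomial is given by the list of its nonzero coefficients and exponent vectors, with exponents in binary. Constants in $\F$ play no role and are discarded. In complexity statements, $\K$ is $\mathbb{Q}$ or a fixed finite field. The reduction itself is valid over every field. Its output has degree three, so the lower bound also holds for the dense representation.

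We reduce from the truth of quantified Boolean formulas
$$\Phi=\kappa_1V_1\ \cdots\ \kappa_nV_n\ (C_1\wedge\cdots\wedge C_m),\qquad \kappa_j\in\{\exists,\forall\},\quad n,m\geq1,$$
where each clause $C_k$ has three literals. This problem is PSPACE-complete \cite{SM}. Call a truth value $v$ \emph{decisive at $j$} if $\kappa_j=\exists$ and $v=1$, or if $\kappa_j=\forall$ and $v=0$.

The formula is evaluated by a machine with $n$ cells, each holding one bit. Its set of states $\Sigma$ consists of
\begin{gather*}
D_j\ \ (1\leq j\leq n),\qquad T_{k,l}\ \ (1\leq k\leq m,\ 1\leq l\leq3),\\
U_j^v\ \ (0\leq j\leq n,\ v\in\{0,1\}).
\end{gather*}
We use the aliases $D_{n+1}=T_{1,1}$, $T_{m+1,1}=U_n^1$ and $T_{k,4}=U_n^0$. The state $U_0^1$ accepts and $U_0^0$ rejects. Every other state reads one fixed cell and acts as follows.

\begin{itemize}
\item For $1\leq j\leq n$, the state $D_j$ reads cell $j$, writes $1$ and passes to $D_{j+1}$.
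\item The state $T_{k,l}$ reads the cell of the $l$-th literal of $C_k$ and leaves it unchanged. It passes to $T_{k+1,1}$ if the literal is true, and to $T_{k,l+1}$ if it is false.
\item For $1\leq j\leq n$, the state $U_j^v$ reads cell $j$ and writes $0$. It passes to $D_{j+1}$ if it read $1$ and $v$ is not decisive at $j$. Otherwise it passes to $U_{j-1}^v$.
\end{itemize}

\noindent Consider the polynomial ring $S=\K[X\cup\Sigma]$, where
$$X=\{x_{j,b}\mid 1\leq j\leq n,\ b\in\{0,1\}\}\cup\{y\}.$$
Let $\prec_\lex$ be the lexicographic order with
\begin{align*}
y&\succ D_1\succ x_{1,1}\succ D_2\succ x_{2,1}\succ\cdots\succ D_n\succ x_{n,1}\\
&\succ T_{1,1}\succ T_{1,2}\succ T_{1,3}\succ T_{2,1}\succ\cdots\succ T_{m,3}\\
&\succ U_n^1\succ U_n^0\succ\cdots\succ U_0^1\succ U_0^0\succ x_{1,0}\succ\cdots\succ x_{n,0}.
\end{align*}
Variables introduced later are placed at the end of this list. We need the following notions.

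\begin{itemize}
\item Suppose that the state $q$, on reading $b$ in cell $j$, writes $b'$ and passes to $q'$. We call $qx_{j,b}-q'x_{j,b'}$ a \emph{transition binomial}.
\item The \emph{state degree} of a monomial is its degree in the variables $\Sigma$.
\item A \emph{configuration} is a monomial of $S$ with state degree one and total degree divisible by $3$. It may have any number of factors $x_{j,0},x_{j,1}$ for a given cell $j$, including none.
\item A configuration is \emph{crowded} if it is divisible by $x_{j,b}x_{j,b'}$ for some $j,b,b'$, where $b=b'$ is allowed. It is \emph{void} if it is crowded or its state is $U_0^1$.
\item A configuration $u$ is \emph{active} if it is not void and is divisible by the first monomial $qx_{j,b}$ of a transition binomial. That binomial is then unique, since $q$ reads only one cell and $u$ is not crowded. Replacing $qx_{j,b}$ by $q'x_{j,b'}$ in $u$ gives the \emph{successor} $u^+$.
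\item A configuration that is neither void nor active is \emph{stable}.
\end{itemize}

\noindent Three lemmas prepare the reduction.

\begin{lemma}\label{machine}
Started in $D_1$ with any cell contents, the machine accepts if $\Phi$ is true and rejects if $\Phi$ is false.
\end{lemma}
\begin{proof}
We prove the following by descending induction on $j\leq n+1$. Started in $D_j$, the machine reaches $U_{j-1}^v$ without changing cells $1,\ldots,j-1$, where $v$ is the truth value of $\kappa_jV_j\cdots\kappa_nV_n\,(C_1\wedge\cdots\wedge C_m)$ with $V_1,\ldots,V_{j-1}$ taken from those cells.

For $j=n+1$, the states $T_{k,l}$ evaluate the clauses in turn. For $j\leq n$, the machine sets cell $j$ to $1$, and by induction it reaches $U_j^{v_1}$, where $v_1$ is the value for $V_j=1$. If $v_1$ is decisive at $j$, it is the required value and is passed on. Otherwise the required value is the value $v_0$ for $V_j=0$. The machine then sets cell $j$ to $0$, reaches $U_j^{v_0}$ by induction, reads $0$ and passes $v_0$ on.
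\end{proof}

\begin{lemma}\label{decrease}
Every transition binomial satisfies $qx_{j,b}\succ_\lex q'x_{j,b'}$.
\end{lemma}
\begin{proof}
If $q=D_j$, then $q$ is larger than both $D_{j+1}$ and $x_{j,1}$. If $q=U_j^v$ and $b=1$, then $x_{j,1}$ is larger than both $q'$ and $x_{j,0}$. In all remaining cases $b'=b$ and $q\succ q'$.
\end{proof}

\noindent Hence $u^+\prec_\lex u$ for every active $u$. We may therefore define a linear map $\pi$ on the span of the configurations by
$$\pi(u)=\begin{cases}0&\text{if $u$ is void,}\\ \pi(u^+)&\text{if $u$ is active,}\\ u&\text{if $u$ is stable.}\end{cases}$$
For each configuration $u$, either $\pi(u)=0$, or $\pi(u)$ is a stable configuration of the same degree with $\pi(u)\preceq_\lex u$.

The third lemma allows cubics to ask a membership question of large degree. For $N\geq2$, let $\Gamma$ be the graph on $\mathbb{Z}/2N\mathbb{Z}$ with edges $\{i,i+1\}$ and $\{i,i+N\}$. It is connected and $3$-regular, and we number its edges $1,\ldots,3N$. Let $\ell_1,\ldots,\ell_{3N}$ be nonzero linear forms in a polynomial ring $S'$, and let $L$ be their product. Take a new variable $z_{i,\varepsilon}$ for every vertex $i$ and every edge $\varepsilon$ at $i$, and let $Z$ be the product of all the new variables. The \emph{ladder} on $\ell_1,\ldots,\ell_{3N}$ is the set $\HH$ of cubic forms
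$$e_i=\prod_{\varepsilon\ni i}z_{i,\varepsilon}\quad(i\text{ a vertex}),\qquad h_\varepsilon=\ell_\varepsilon\,z_{i,\varepsilon}\,z_{i',\varepsilon}\quad(\varepsilon=\{i,i'\}\text{ an edge}).$$
It satisfies
\begin{equation}\label{ladderid}
\prod_ie_i=Z,\qquad\prod_\varepsilon h_\varepsilon=ZL.
\end{equation}
A product $e^ah^b=\prod_ie_i^{a_i}\prod_\varepsilon h_\varepsilon^{b_\varepsilon}$ is an element of $S'$ times a monomial in the new variables. We call that monomial its \emph{$z$-part}.

\begin{lemma}\label{ladder}
\textup{(i)} The only products $e^ah^b$ with $z$-part $Z$ are the two in \eqref{ladderid}.

\textup{(ii)} Fix a term order on $S'[z]$. If $\G\subset S'$ is a SAGBI basis and $L\in\K[\G]$, then $\G\cup\HH$ is a SAGBI basis.
\end{lemma}
\begin{proof}
The exponent of $z_{i,\varepsilon}$ in $e^ah^b$ is $a_i+b_\varepsilon$. If $e^ah^b$ and $e^{a'}h^{b'}$ have the same $z$-part, then $a_i-a'_i=b'_\varepsilon-b_\varepsilon$ whenever $i\in\varepsilon$. As $\Gamma$ is connected, there is an integer $c$ with
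\begin{equation}\label{shift}
a=a'+c(1,\ldots,1),\qquad b=b'-c(1,\ldots,1).
\end{equation}
Taking $a'=(1,\ldots,1)$ and $b'=0$ gives (i).

For (ii), every element $f$ of $\K[\G\cup\HH]$ is a sum of polynomials $e^ah^bg_{a,b}$ with $g_{a,b}\in\K[\G]$. We have $\prod h_\varepsilon=L\prod e_i$ and $L\in\K[\G]$, so we may assume that each $b$ in the sum has a zero entry. By \eqref{shift}, different summands then have different $z$-parts, so no cancellation occurs between them. If $f\neq0$, it follows that $\LM(f)=\LM(e^ah^b)\LM(g_{a,b})$ for some $(a,b)$. Finally, $\LM(g_{a,b})$ is a product of leading monomials of $\G$.
\end{proof}

\subsection{SBD is in PSPACE}
Let $\F=\{f_1,\ldots,f_s\}\subset\K[t_1,\ldots,t_r]$ be an arbitrary input, not necessarily homogeneous, and let $\Delta$ be the largest exponent occurring in it.

\begin{lemma}\label{weights}
Every term order agrees with a separating vector whose bit length is polynomial in the size of $\F$. Every separating vector agrees with some term order.
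\end{lemma}
\begin{proof}
Fix a term order. Let $E\subset\mathbb{Z}^r$ consist of the unit vectors and of all differences $a-a'$, where $t^a=\LM(f_i)$ and $t^{a'}$ is another monomial of $f_i$. All elements of $E$ are positive in the ordering that the term order induces on $\mathbb{Z}^r$. So no nontrivial nonnegative integer combination of them is zero. By Farkas' lemma, the system $w\cdot d\geq1$ $(d\in E)$ has a rational solution. It therefore has one of polynomial size \cite[Chapter 10]{Sch}, and we clear denominators. For the second statement, compare monomials by $w$-degree and break ties lexicographically.
\end{proof}

\noindent Fix a separating vector $w$. Let $t^{a_i}$ be the monomial of $f_i$ of largest $w$-degree, and scale $f_i$ so that its coefficient is $1$. Put
$$a(\alpha)=\sum_i\alpha_ia_i,\qquad|\alpha|=w\cdot a(\alpha),\qquad\Theta=s\,r!\,\Delta^r.$$
For $a(\alpha)=a(\beta)$ consider the condition
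\begin{equation}\label{lift}
\F^\alpha-\F^\beta\in\operatorname{span}_\K\{\F^\gamma\mid|\gamma|<|\alpha|\}.
\end{equation}
The next lemma is the standard SAGBI criterion \cite{RS}, \cite[Chapter 11]{Stu}, combined with the degree bound for toric ideals \cite[Chapter 4]{Stu}. We prove it in the form that we use.

\begin{lemma}\label{criterion}
Let $\prec$ agree with $w$. Then $\F$ is a SAGBI basis with respect to $\prec$ if and only if \eqref{lift} holds for all $\alpha,\beta\in\{0,\ldots,\Theta\}^s$ with $a(\alpha)=a(\beta)$.
\end{lemma}
\begin{proof}
Let $R$ be a system of representatives. Suppose that $\F$ is a SAGBI basis. By Lemma~\ref{reps}, $\F^\alpha-\F^\beta$ is a linear combination of products $\F^\rho$ with $\rho\in R$. Their top $w$-homogeneous parts are the distinct monomials $t^{a(\rho)}$, which cannot cancel. So every $\rho$ that occurs satisfies
$$|\rho|\leq\deg_w(\F^\alpha-\F^\beta)<|\alpha|.$$
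This proves \eqref{lift}.

Conversely, assume \eqref{lift} for exponents at most $\Theta$, and let $\alpha,\beta$ be arbitrary with $a(\alpha)=a(\beta)$. Let $C$ be the intersection of the kernel of the matrix $(a_1,\ldots,a_s)$ with a closed orthant containing $\alpha-\beta$. By Cramer's rule, the extreme rays of $C$ have integer generators with entries of absolute value at most $r!\Delta^r$. By Carath\'eodory's theorem, each integer point of $C$ is a nonnegative combination of at most $s$ of these generators. Splitting off the integer parts of the coefficients, we can write
$$\alpha-\beta=d_1+\cdots+d_p,$$
where the $d_k\in C$ are integer vectors with entries of absolute value at most $\Theta$.

The vectors $\alpha^{(k)}=\beta+d_1+\cdots+d_k$ lie coordinatewise between $\beta$ and $\alpha$, so they are nonnegative. Write $d_k=d_k^+-d_k^-$ with nonnegative vectors of disjoint supports, and put $\gamma=\alpha^{(k)}-d_k^+$. This is the coordinatewise minimum of $\alpha^{(k)}$ and $\alpha^{(k-1)}$, and
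$$\F^{\alpha^{(k)}}-\F^{\alpha^{(k-1)}}=\F^\gamma\bigl(\F^{d_k^+}-\F^{d_k^-}\bigr).$$
By assumption, this polynomial lies in the span in \eqref{lift}. Summing over $k$ gives \eqref{lift} for $\alpha$ and $\beta$. Induction on $|\alpha|$ now shows that every $\F^\alpha$ lies in the span of the $\F^\rho$, $\rho\in R$, and Lemma~\ref{reps} applies.
\end{proof}

\begin{theorem}\label{upper}
SBD and SBV are in PSPACE.
\end{theorem}
\begin{proof}
For SBD, run through all separating vectors $w$ of the bit length given by Lemma~\ref{weights}. For SBV, find one that agrees with the given order. Then run through all pairs $\alpha,\beta$ of Lemma~\ref{criterion}. Each of these objects has polynomial bit length, so it remains to test \eqref{lift} in polynomial space.

Let $W=|\alpha|$, a number of polynomial bit length. Let $V$ be the span of the monomials with all exponents at most $W$. Since $w$ is positive and the $f_i$ are nonconstant, $|\gamma|\leq W$ implies that $\sum_i\gamma_i\leq W$ and $\F^\gamma\in V$. Let $M_i$ be the matrix on $V$ of multiplication by $f_i$, followed by deletion of the monomials outside $V$. For $|\gamma|\leq W$, the coefficient vector of $\F^\gamma$ is obtained by applying $M_1^{\gamma_1}\cdots M_s^{\gamma_s}$ to the coefficient vector of $1$. Thus \eqref{lift} is decided by computing at most $(W+1)^s$ iterated matrix products and comparing two ranks.

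The list of all the factors in these products has length $\Lambda$ at most exponential in a polynomial of the input size, and each of its bits can be computed in polynomial space. Over $\mathbb{Q}$ and over a fixed finite field, iterated matrix product and matrix rank are in uniform NC \cite{BCP,Mul}. They can therefore be computed in space $(\log\Lambda)^{O(1)}$. Composing these procedures, and recomputing intermediate bits whenever they are needed, uses polynomial space.
\end{proof}

\subsection{Reduction}
From $\Phi$ we construct the following sets of cubic forms.

\begin{itemize}
\item $\G_1$ consists of all cubic monomials of $S$ of state degree $0$, $2$ or $3$.
\item $\G_2$ consists of all void configurations of degree $3$.
\item $\G_3$ consists of the products $x\,(qx_{j,b}-q'x_{j,b'})$ of a variable $x\in X$ and a transition binomial.
\item For $\tau\in\{0,1\}$, $\HH_\tau$ is the ladder with $N=n+1$ on the linear forms
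$$x_{1,\tau},\ x_{2,0},\ \ldots,\ x_{n,0},\ \ y-D_1,\ \ \underbrace{y,\ \ldots,\ y}_{2n+2}.$$
The two ladders use disjoint sets of new variables. We write $Z_\tau$ and $L_\tau$ for their products $Z$ and $L$.
\end{itemize}
The instance of SBD is
$$\F=\G\cup\HH_0\cup\HH_1,\qquad\text{where }\G=\G_1\cup\G_2\cup\G_3.$$
It has $O((n+m)^3)$ elements in $O(n+m)$ variables and can be written down in polynomial time. Each element is a cubic monomial or a difference of two cubic monomials. Observe that
\begin{equation}\label{start}
L_\tau=p_\tau-s_\tau,\qquad
\begin{aligned}
p_\tau&=y^{2n+3}\,x_{1,\tau}x_{2,0}\cdots x_{n,0},\\
s_\tau&=D_1\,y^{2n+2}\,x_{1,\tau}x_{2,0}\cdots x_{n,0}.
\end{aligned}
\end{equation}
The monomial $p_\tau$ is a product of elements of $\G_1$. The monomials $s_0$ and $s_1$ are distinct configurations of degree $3N$. They have the same successor, because $D_1$ overwrites cell $1$.

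Let $B=\K[\G]$. The generators are homogeneous for the state degree, so $B$ is graded by it. Its part $B_1$ of state degree one is spanned by the polynomials $\mu g$, where $g\in\G_2\cup\G_3$ and $\mu$ is a monomial in $X$ of degree divisible by $3$. The next theorem describes $B$ and is used in both directions of the correctness proof.

\begin{theorem}\label{structure}
\textup{(i)} $B_1=\ker\pi$.

\textup{(ii)} $\G$ is a SAGBI basis with respect to $\prec_\lex$.

\textup{(iii)} $\pi(s_0)=\pi(s_1)$, and this element is zero if and only if $\Phi$ is true.
\end{theorem}
\begin{proof}
(i) If $g\in\G_2$, then $\mu g$ is void, so $\pi(\mu g)=0$. If $g\in\G_3$, write $\mu g=u-u'$, where $u$ comes from the first monomial of the transition binomial. For every cell, $u$ and $u'$ have the same number of factors belonging to that cell. So either both are crowded, or $u$ is active and $u'=u^+$. In both cases $\pi(\mu g)=0$. Hence $B_1\subset\ker\pi$.

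For the reverse inclusion, note that every void configuration has the form $\mu g$ with $g\in\G_2$. An active configuration $u$ has degree at least $3$, so $u-u^+$ has the form $\mu g$ with $g\in\G_3$. Following successors, we get $u-\pi(u)\in B_1$ for every configuration $u$. By linearity, $\ker\pi\subset B_1$.

(ii) Let $0\neq f\in B$ and $u=\LM(f)$. Since $B$ is graded, we may assume that $f$ is homogeneous of some state degree $d$. The total degree of $u$ is a multiple $3p$ of $3$.

\textit{Case 1: $d\neq1$.} Then $d$ is a sum of $\lceil d/3\rceil\leq p$ numbers from $\{2,3\}$. So $u$ is a product of $p$ cubic monomials of state degree $0$, $2$ or $3$, and these belong to $\G_1$.

\textit{Case 2: $d=1$.} Suppose that $u$ is stable. Every other monomial $u'$ of $f$ has $\pi(u')=0$ or $\pi(u')\preceq_\lex u'\prec_\lex u$. So $u$ occurs in $\pi(f)$, contrary to (i). Hence $u$ is void or active. By the proof of (i) and Lemma~\ref{decrease}, $u=\mu\LM(g)$ with $g\in\G_2\cup\G_3$, and $\mu$ is a product of elements of $\G_1$.

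(iii) The equality holds because $s_0^+=s_1^+$. The configuration $s_0$ has exactly one factor for each cell, and so do all its successors. These successors therefore follow the run of the machine from $D_1$. By Lemma~\ref{machine}, the last of them has state $U_0^1$ and is void if $\Phi$ is true. It has state $U_0^0$ and is stable if $\Phi$ is false.
\end{proof}

\subsection{Correctness of reduction}
\begin{theorem}\label{main}
Over any field, if $\Phi$ is true, then $\F$ is a SAGBI basis with respect to $\prec_\lex$. If $\Phi$ is false, then $\F$ is not a SAGBI basis with respect to any term order.
\end{theorem}
\begin{proof}
Suppose that $\Phi$ is true. By Theorem~\ref{structure}, $\G$ is a SAGBI basis with respect to $\prec_\lex$ and $s_0,s_1\in B$. By \eqref{start}, $L_0,L_1\in B$. Lemma~\ref{ladder}(ii) shows that $\G\cup\HH_0$ is a SAGBI basis. A second application, to $\G\cup\HH_0$ and the ladder $\HH_1$, shows that $\F$ is a SAGBI basis.

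Now suppose that $\Phi$ is false, and let $\prec$ be any term order. From here on, leading monomials refer to $\prec$. By Theorem~\ref{structure}(iii), $\pi(s_0)\neq0$. Let
$$\mathcal{C}=\{u\text{ a configuration}\mid\pi(u)=\pi(s_0)\}.$$
All elements of $\mathcal{C}$ have degree $3N$, and $s_0,s_1\in\mathcal{C}$. Let $u^*$ be the $\prec$-smallest element of $\mathcal{C}$. Since $s_0\neq s_1$, we can choose $\tau$ with $s_\tau\neq u^*$. The following two claims show that the monomial $Z_\tau u^*$ violates the definition of a SAGBI basis.

\medskip
\noindent\textbf{Claim 1.} $Z_\tau u^*\in\K[\F]$.

\noindent\textit{Proof.} By \eqref{ladderid}, both $Z_\tau$ and $Z_\tau L_\tau$ lie in $\K[\F]$. Also $p_\tau\in B$, and $u^*-s_\tau\in\ker\pi=B_1$. Therefore
$$Z_\tau u^*=Z_\tau\,(u^*-s_\tau)+Z_\tau\,p_\tau-Z_\tau L_\tau\in\K[\F].$$

\medskip
\noindent\textbf{Claim 2.} $Z_\tau u^*$ is not a product of leading monomials of elements of $\F$.

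\noindent\textit{Proof.} Suppose that it is. No factor comes from $\HH_{1-\tau}$, because the new variables of that ladder do not occur. The elements of $\HH_\tau$ that are used have a product with $z$-part $Z_\tau$. By Lemma~\ref{ladder}(i), there are two cases.

\textit{Case 1: they are the $h_\varepsilon$, each taken once.} Then $\LM(L_\tau)$ divides $u^*$. Both monomials have degree $3N$, so $u^*\in\{p_\tau,s_\tau\}$. But $p_\tau$ has state degree zero, and $s_\tau\neq u^*$ by the choice of $\tau$.

\textit{Case 2: they are the $e_i$, each taken once.} Then $u^*$ is a product of leading monomials of elements of $\G$. Since $u^*$ has state degree one, $u^*=\mu\LM(g)$ with $g\in\G_2\cup\G_3$ and $\mu$ a monomial in $X$ of degree divisible by $3$. By Theorem~\ref{structure}(i), $\pi(\mu g)=0$. If $g\in\G_2$, this says that $\pi(u^*)=0$, which is false. If $g\in\G_3$, then $\mu g=\pm(u^*-u')$ with $u'\prec u^*$ and $\pi(u')=\pi(u^*)$. So $u'\in\mathcal{C}$, contrary to the minimality of $u^*$.

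Both cases are impossible, which proves Claim 2 and the theorem.
\end{proof}

\noindent Theorems~\ref{upper} and \ref{main} give our result.

\begin{theorem}
Over $\mathbb{Q}$ and over every fixed finite field, SBD and SBV are PSPACE-complete. Both remain so for sets of cubic monomials and differences of two cubic monomials, and SBV remains so for the lexicographic order.
\end{theorem}

\noindent The same construction determines the cost of using a SAGBI basis that is already known.

\begin{corollary}
Over these fields, deciding whether a monomial lies in $\K[\G]$ is PSPACE-complete, even when $\G$ is promised to be a lexicographic SAGBI basis consisting of cubic forms.
\end{corollary}
\begin{proof}
By Theorem~\ref{structure}, the set $\G$ of the reduction always satisfies the promise, and $s_0\in\K[\G]$ if and only if $\Phi$ is true. Membership in an algebra given by homogeneous generators is in PSPACE \cite{Kay}.
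\end{proof}

\section{Conclusion}
\noindent Detecting a SAGBI basis and verifying one for a given term order are both PSPACE-complete, and cubic monomials and binomials already attain this complexity. Our argument does not cover quadrics, for which the exact complexity remains open.

\end{document}
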